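\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gevrey regularity by the maximum principle]
{Gevrey regularity of subelliptic Monge-Amp\`ere equations in the plane
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen, Li and Xu on Gevrey
regularity for Monge-Amp\`ere equations in the plane with a degeneracy of
finite type. Like the original proof, it starts from Guan's $C^\infty$
regularity theorem. From there on it uses only elementary calculus and the
maximum principle.
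\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of convex solutions of the
Monge-Amp\`ere equation
\begin{equation}\label{MA}
 u_{xx}u_{yy}-u_{xy}^2=k(x,y),\qquad (x,y)\in\Omega,
\end{equation}
where $\Omega$ is an open neighborhood of the origin in $\rr^2$ and
$k\geq0$. Where $k$ is positive the equation is elliptic, and a smooth
solution inherits the analytic or Gevrey regularity of $k$; see Friedman
\cite{Fr}. At the zeros of $k$ ellipticity is lost, and a $C^{1,1}$ solution
need not be smooth even if $k$ is. Guan \cite{Gu} proved that it is smooth
when $u_{yy}$ has a positive lower bound and $k$ is comparable to
$x^{2\ell}+Ay^{2n}$ with $\ell\leq n$. Later, Guan and Sawyer \cite{GS}
obtained smoothness from a lower bound on $\Delta u$ when $\ell=n$ and $A>0$.

For linear subelliptic operators, regularity beyond $C^\infty$ is measured
in Gevrey classes and is usually proved by iterating a subelliptic estimate;
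see Derridj and Zuily \cite{DZ} and, recently, Bove and Mughetti \cite{BM}.
Chen, Li and Xu \cite{CLX} carried this method over to \eqref{MA}. They pass
to a quasi-linear equation by the partial Legendre transformation. For that
equation they run a double induction in fractional Sobolev spaces, gaining
$1/(\ell+1)$ of a derivative at each step, with the help of
pseudo-differential commutator estimates and Fa\`a di Bruno's formula. Further
inductions bring the result back to the original variables. We know of no
other proof of their theorem. In related work, Huang and L\"u \cite{HL}
proved analyticity up to the boundary for a Monge-Amp\`ere equation that
degenerates on the boundary. They combine the partial Legendre
transformation with the weighted $L^2$ method of Kato \cite{Ka}, for which
see also Blatt \cite{Bl}.

Our proof is pointwise and stays in the original variables. There the
equation is quadratic in $u$, so Leibniz's formula gives a differential
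inequality for $|D^mu|^2$. We then apply the maximum principle once, on a
disc of radius $h\approx1/m$, with a barrier that keeps the maximum point at
a distance $\gtrsim h$ from the line $x=0$. At such a point the ellipticity
constant is $\gtrsim h^{2\ell}$. One more derivative therefore costs a factor
$h^{-1-\ell}\approx m^{\ell+1}$, which accounts for the Gevrey index. No
change of variables, Sobolev space, subelliptic estimate or composition
formula is needed for this.

For $\sigma\geq1$, the Gevrey class $G^\sigma(\Omega)$ consists of those
$v\in C^\infty(\Omega)$ which on each compact set $K\subset\Omega$ satisfy
\[
 |\p^\alpha v|\leq C_K^{|\alpha|+1}(|\alpha|!)^\sigma
 \qquad\text{for all multi-indices }\alpha,
\]
with some constant $C_K$. The theorem to be proved is the following.

\begin{thm}[Chen, Li and Xu \cite{CLX}]\label{main}
Let $0\leq\ell\leq n$ be integers, and let $k\in G^{\ell+1}(\Omega)$ satisfy
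\begin{equation}\label{type}
 c^{-1}(x^{2\ell}+Ay^{2n})\leq k(x,y)\leq c\,(x^{2\ell}+Ay^{2n})
 \quad\text{in }\Omega
\end{equation}
for some $c>0$ and $A\geq0$. Then every $C^{1,1}$ weak convex solution $u$
of \eqref{MA} with $u_{yy}\geq c_0>0$ belongs to $G^{\ell+1}(\Omega)$.
\end{thm}

\begin{rmk}
The only result we quote is Guan's theorem that $u\in C^\infty(\Omega)$,
which \cite{CLX} quotes for the same purpose. It gives no information on the
growth of the derivatives. The passage from $C^\infty$ to $G^{\ell+1}$, which
is the content of \cite{CLX}, is proved here in full, including the analytic
case $\ell=0$. It uses \eqref{type} only through the bound
$k\geq c^{-1}x^{2\ell}$, and it works for every index $\sigma\geq\ell+1$.
\end{rmk}

\begin{rmk}
The tools are classical. Applying the maximum principle to a combination of
squares of consecutive derivatives is Bernstein's method \cite{Be}, which
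Ole\u{\i}nik adapted to degenerate equations; see \cite{OR}. Lemma
\ref{oleinik} is her inequality. It rests on Glaeser's inequality for
nonnegative functions \cite{Gl}, which plays a similar role in \cite{CLX}.
The trigonometric barrier is modelled on the usual proof of the maximum
principle in a narrow strip. Shifted factorials, and domains that shrink by
$1/m$ at the $m$-th derivative, are standard in proofs of analyticity
\cite{Fr,MN} and appear in \cite{CLX} too. Our contribution is the way these
tools are combined in Lemma \ref{barrier} and Proposition \ref{bound}.
\end{rmk}

Section \ref{smooth} contains the Gevrey estimate for smooth solutions, and
Theorem \ref{main} is deduced from it in Section \ref{weak}. Two computations
used along the way are carried out in Section \ref{lemmas}.

\section{Gevrey regularity of smooth solutions}\label{smooth}

The aim of this section is the following result.

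\begin{thm}\label{gevrey}
Let $\ell\geq0$ be an integer and let $\sigma\geq\ell+1$. Suppose that
$u\in C^\infty(\Omega)$ solves \eqref{MA}, and that $u_{yy}>0$ and
$k\geq c^{-1}x^{2\ell}$ in $\Omega$ for some $c>0$. If
$k\in G^\sigma(\Omega)$, then $u\in G^\sigma(\Omega)$.
\end{thm}

The statement is local, so we fix an open disc $B$ of radius at most $1$
with $\bar B\subset\Omega$. We write $z=(x,y)$ and
$\rho(z)=\operatorname{dist}(z,\p B)$. The letter $C$ denotes positive
constants which may depend on $u,k,c,\ell,\sigma$ and $B$, and on nothing
else. In particular they never depend on an order of differentiation.

For $I=(i_1,\dots,i_m)\in\{1,2\}^m$ put $v_I=\p_{i_1}\cdots\p_{i_m}v$, where
$\p_1=\p_x$ and $\p_2=\p_y$. Let $D^mv$ be the vector with the $2^m$
components $v_I$, and let $|D^mv|$ be its Euclidean norm.

The linearized operator of \eqref{MA} at $u$ is
\[
 \cl v=\tr(UD^2v)=u_{yy}v_{xx}-2u_{xy}v_{xy}+u_{xx}v_{yy},\qquad
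 U=\begin{pmatrix}u_{yy}&-u_{xy}\\-u_{xy}&u_{xx}\end{pmatrix}.
\]
Since $u_{yy}>0$ and $\det U=k\geq0$, the matrix $U$ is positive
semidefinite. Hence $\cl v\leq0$ at an interior maximum of $v$. The next
lemma, which takes the place of a subelliptic estimate, follows from this.

\begin{lem}\label{barrier}
Let $Q\subset B$ be a closed disc with center $z_0$ and radius $h$, and let
$M\geq1$, $\mu\geq0$. Suppose that $f,g\in C^2(Q)$ satisfy $f(z_0)=1$ and
\[
 0\leq f,g\leq M,\qquad h^2\cl f\geq-M,\qquad
 h^2\cl g\geq\mu\,(x/h)^{2\ell}f-M\qquad\text{in }Q.
\]
Then $\mu$ is bounded by a constant depending only on $M$, $\ell$,
$a=\min_{\bar B}u_{yy}$ and $b=\max_{\bar B}\Delta u$.
\end{lem}

\begin{proof}
Put $M_1=M+\frac14+2Mb$ and fix $\omega>0$ with $a\omega^2>4M_1$. Consider
\[
 \Phi=f+\frac{g}{4M}+\frac14\sin^2\frac{\omega x}{h}
      -M\frac{|z-z_0|^2}{h^2}.
\]
The two middle terms take values in $[0,\frac14]$. Thus $\Phi(z_0)\geq1$,
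while $\Phi\leq\frac12$ on $\p Q$. So $\Phi$ attains its maximum over $Q$ at
an interior point $z_1=(x_1,y_1)$, and $f(z_1)\geq\frac12$. With $t=x_1/h$,
the inequality $h^2\cl\Phi(z_1)\leq0$ gives
\[
 \frac{\mu\,t^{2\ell}}{8M}+\frac{\omega^2}{2}\,u_{yy}(z_1)\cos(2\omega t)
 \leq M+\frac14+2M\Delta u(z_1)\leq M_1.
\]
If $|2\omega t|\leq1$, then $\cos(2\omega t)\geq\frac12$ and the left side is
at least $a\omega^2/4>M_1$, which is impossible. Therefore $|t|>1/(2\omega)$.
Since $u_{yy}\leq b$, we obtain
$\mu\leq8M(2\omega)^{2\ell}(M_1+b\omega^2/2)$.
\end{proof}

We shall compare the derivatives of $u$ with the weights
\[
 W_j(\lambda)=H\big(\lambda^{j-4}(j-4)!\big)^\sigma,\qquad j\geq4,\quad
 \lambda>0.
\]
Here $H\geq1$ is fixed so large that
\begin{equation}\label{H}
 |D^4u|\leq H,\qquad |D^jk|\leq W_j(H)\quad\text{for all }j\geq4,
 \qquad\text{on }\bar B.
\end{equation}
This is possible because $k\in G^\sigma(\Omega)$ and
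$j!\leq24\cdot2^j(j-4)!$.

\begin{prop}\label{bound}
Under the assumptions of Theorem \ref{gevrey} there is a constant
$\Lambda_*$ such that
\[
 |D^ju(z)|\leq W_j\big(\Lambda_*/\rho(z)\big)
 \qquad\text{for all }z\in B\text{ and }j\geq5.
\]
\end{prop}

As $\rho$ has a positive lower bound on compact subsets of $B$, the
proposition gives $u\in G^\sigma(B)$, and Theorem \ref{gevrey} follows. Its
proof uses the two lemmas below, which are proved in Section \ref{lemmas}.

\begin{lem}\label{bernstein}
For all $p\geq4$ we have, on $\bar B$,
\[
 \cl|D^pu|^2\geq C^{-1}x^{2\ell}|D^{p+1}u|^2-Cp^2|D^pu|^2-R_p|D^pu|,
\]
where
\[
 R_p=2|D^pk|+\sum_{j=2}^{p-2}\binom pj|D^{j+2}u|\,|D^{p-j+2}u|.
\]
\end{lem}

Note that the derivatives of $u$ in the last sum have orders between $4$ and
$p$.

\begin{lem}\label{sum}
For all $p\geq4$ and $\lambda>0$,
\[
 \sum_{j=2}^{p-2}\binom pjW_{j+2}(\lambda)\,W_{p-j+2}(\lambda)
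 \leq16Hp^2\,W_p(\lambda).
\]
\end{lem}

\begin{proof}[\textbf{Proof of Proposition \ref{bound}}]
Fix $N\geq5$ and set
\[
 \Lambda=\max_{5\leq j\leq N}\ \max_{z\in\bar B}\
 \rho(z)\left(\frac{|D^ju(z)|}{W_j(1)}\right)^{\frac1{\sigma(j-4)}}.
\]
It suffices to bound $\Lambda$ independently of $N$, and we may assume that
$\Lambda\geq H$.

\medskip
\textbf{Step 1. Choice of the disc.}
Let the maximum be attained at $j=m$ and $z=z_0$. Then $z_0\in B$, and
\begin{equation}\label{all}
 |D^ju(z)|\leq W_j\big(\Lambda/\rho(z)\big)
 \qquad\text{for }z\in B,\quad 4\leq j\leq m,
\end{equation}
with equality for $j=m$ and $z=z_0$. (The case $j=4$ is contained in
\eqref{H}.) Put
\[
 \lambda=\frac{\Lambda}{\rho(z_0)}\geq H,\qquad
 h=\frac{\rho(z_0)}m\leq\frac1m,\qquad W_j=W_j(\lambda),
\]
and let $Q\subset B$ be the closed disc with center $z_0$ and radius $h$. On
$Q$ we have $\rho\geq(1-\frac1m)\rho(z_0)$. Since
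$(1-\frac1m)^{-(m-1)}\leq e$, it follows from \eqref{all} that
\begin{equation}\label{local}
 |D^ju|\leq e^\sigma W_j\quad\text{on }Q\quad(4\leq j\leq m),
 \qquad |D^mu(z_0)|=W_m.
\end{equation}

\medskip
\textbf{Step 2. The differential inequalities.}
Let $p=m$ or $p=m-1$, so that $p\geq4$. By \eqref{H}, \eqref{local} and
Lemma \ref{sum},
\[
 R_p\leq2W_p+16e^{2\sigma}Hp^2W_p\leq Cp^2W_p\quad\text{on }Q.
\]
Because $ph\leq1$, Lemma \ref{bernstein} and \eqref{local} now yield
\begin{equation}\label{scaled}
 h^2\cl|D^pu|^2\geq C^{-1}h^2x^{2\ell}|D^{p+1}u|^2-CW_p^2\quad\text{on }Q.
\end{equation}

\medskip
\textbf{Step 3. The maximum principle.}
Set
\[
 f=\frac{|D^mu|^2}{W_m^2},\qquad g=\frac{|D^{m-1}u|^2}{W_{m-1}^2}.
\]
By \eqref{local}, $f(z_0)=1$ and $0\leq f,g\leq e^{2\sigma}$ on $Q$. The two
cases of \eqref{scaled} give
\[
 h^2\cl f\geq-C,\qquad h^2\cl g\geq\mu\,(x/h)^{2\ell}f-C,\qquad
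 \text{where }\ \mu=C^{-1}\Big(h^{\ell+1}\frac{W_m}{W_{m-1}}\Big)^2.
\]
Lemma \ref{barrier} shows that $\mu\leq C$. On the other hand, $h\leq1$,
$\sigma\geq\ell+1$ and $m\geq5$, so
\[
 h^{\ell+1}\frac{W_m}{W_{m-1}}\geq\big(h\lambda(m-4)\big)^\sigma
 =\Big(\frac{m-4}{m}\,\Lambda\Big)^\sigma
 \geq\Big(\frac\Lambda5\Big)^\sigma.
\]
Hence $\Lambda\leq C$, with $C$ independent of $N$.
\end{proof}

\section{Gevrey regularity of weak solutions}\label{weak}

To reach $C^{1,1}$ solutions we use Guan's theorem, in the form in which it
is used in \cite[Remark 1.2 and Section 3]{CLX}.

\begin{thm}[Guan \cite{Gu}]\label{guan}
Let $k\in C^\infty(\Omega)$ satisfy \eqref{type} with $c>0$, $A\geq0$ and
integers $0\leq\ell\leq n$. Then every $C^{1,1}$ weak convex solution $u$ of
\eqref{MA} with $u_{yy}\geq c_0>0$ belongs to $C^\infty(\Omega)$.
\end{thm}

Near points where $k>0$, and so everywhere when $\ell=0$, this is classical
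elliptic theory: $u$ is $C^{2,\alpha}$ by \cite{SL}, and then smooth by the
Schauder estimates.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{guan}, $u$ is smooth, so \eqref{MA} and $u_{yy}\geq c_0$ hold
at every point of $\Omega$. Since $A\geq0$, \eqref{type} implies
$k\geq c^{-1}x^{2\ell}$. Theorem \ref{gevrey} with $\sigma=\ell+1$ gives
$u\in G^{\ell+1}(\Omega)$.
\end{proof}

\section{Technical lemmas}\label{lemmas}

It remains to prove Lemmas \ref{bernstein} and \ref{sum}. We keep the
assumptions and notation of Section \ref{smooth}, and introduce the symmetric
bilinear expression
\[
 [v,w]=v_{yy}w_{xx}-2v_{xy}w_{xy}+v_{xx}w_{yy}.
\]
Then $[u,u]=2k$, $[u,v]=\cl v$ and $|[v,w]|\leq|D^2v|\,|D^2w|$. We first
recall Ole\u{\i}nik's inequality \cite{OR}, together with its proof.

\begin{lem}\label{oleinik}
For $i=1,2$ and every $v\in C^2(\Omega)$,
\[
 [u_i,v]^2\leq C\sum_{r=1}^2U\nabla v_r\cdot\nabla v_r\quad\text{on }\bar B.
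\]
\end{lem}

\begin{proof}
Fix $\chi\in C_0^\infty(\Omega)$ with $\chi\geq0$ and $\chi=1$ near $\bar B$.
For a constant unit vector $\xi$, the function $q_\xi=\chi\,U\xi\cdot\xi$ is
nonnegative on $\rr^2$, and its second derivatives are bounded uniformly in
$\xi$. By Taylor's formula, $0\leq q_\xi+t\,\p_iq_\xi+Ct^2$ for all
$t\in\rr$. Hence $(\p_iq_\xi)^2\leq4Cq_\xi$.

Given a point of $\bar B$, let $\xi_1,\xi_2$ be orthonormal eigenvectors of
the Hessian $D^2v$ at that point, with eigenvalues $\kappa_1,\kappa_2$. There
we have
\[
 [u_i,v]=\tr\big((\p_iU)D^2v\big)
 =\kappa_1\p_iq_{\xi_1}+\kappa_2\p_iq_{\xi_2},
\]
and therefore
\[
 [u_i,v]^2\leq C\big(\kappa_1^2q_{\xi_1}+\kappa_2^2q_{\xi_2}\big)
 =C\tr\big(D^2v\,U\,D^2v\big)
 =C\sum_{r=1}^2U\nabla v_r\cdot\nabla v_r.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{bernstein}}]
Put $E=\sum_{I\in\{1,2\}^p}U\nabla u_I\cdot\nabla u_I$, so that
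\begin{equation}\label{square}
 \cl|D^pu|^2=2E+2D^pu\cdot\cl D^pu.
\end{equation}
Leibniz's formula, applied to $[u,u]=2k$, gives
\[
 2D^pk=\sum_{S\subset\{1,\dots,p\}}T_S,\qquad
 T_S=\big([u_{I_S},u_{I_{S^c}}]\big)_{I\in\{1,2\}^p},
\]
where $I_S=(i_r)_{r\in S}$ and $S^c$ is the complement of $S$. If $S$ has $j$
elements, then
\[
 |T_S|^2=\sum_{J\in\{1,2\}^j}\ \sum_{J'\in\{1,2\}^{p-j}}[u_J,u_{J'}]^2.
\]
The two terms with $j=0$ or $j=p$ are equal to $\cl D^pu$. The $2p$ terms
with $j=1$ or $j=p-1$ satisfy $|T_S|^2\leq CE$, by Lemma \ref{oleinik}. For
each other $j$ there are $\binom pj$ terms, and they satisfy
$|T_S|\leq|D^{j+2}u|\,|D^{p-j+2}u|$. Consequently
\[
 2|\cl D^pu|\leq CpE^{1/2}+R_p.
\]
We insert this in \eqref{square} and use
$CpE^{1/2}|D^pu|\leq E+C^2p^2|D^pu|^2$ to get
\[
 \cl|D^pu|^2\geq E-Cp^2|D^pu|^2-R_p|D^pu|.
\]
Finally, the smallest eigenvalue of $U$ is at least
$\det U/\tr U=k/\Delta u\geq C^{-1}x^{2\ell}$ on $\bar B$. Thus
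$E\geq C^{-1}x^{2\ell}|D^{p+1}u|^2$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{sum}}]
Let $2\leq j\leq p-2$. Since $\sigma\geq1$,
\[
 \frac{W_{j+2}(\lambda)\,W_{p-j+2}(\lambda)}{H\,W_p(\lambda)}
 =\binom{p-4}{j-2}^{-\sigma}\leq\binom{p-4}{j-2}^{-1}.
\]
Moreover,
\begin{align*}
 \binom pj\binom{p-4}{j-2}^{-1}
 &=\frac{p(p-1)(p-2)(p-3)}{j(j-1)(p-j)(p-j-1)}\\
 &\leq\frac{4p^4}{j^2(p-j)^2}
 \leq8p^2\Big(\frac1{j^2}+\frac1{(p-j)^2}\Big).
\end{align*}
Summing over $j$ and using $\sum_{j\geq2}j^{-2}<1$ completes the proof.
\end{proof}

\end{document}
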